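\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers

\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}

\begin{document}

\title{Cosmetic Surgery and the Curve Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the purely cosmetic surgery conjecture and the oriented knot complement conjecture for every knot, in every closed oriented 3-manifold, whose exterior has a Heegaard splitting of sufficiently high distance for its genus. The main step is to show that at most one Dehn filling can lower the distance of a Heegaard splitting by more than a constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

Let $M$ be a compact oriented 3-manifold whose boundary is a torus, and let $M(r)$ be its Dehn filling along the slope $r$. Distinct slopes $r$ and $s$ are \textit{purely cosmetic} if there is an orientation-preserving homeomorphism from $M(r)$ to $M(s)$. A Heegaard splitting $(\Sigma,V,W)$ of $M$ consists of a compression body $V$ containing $\partial M$ and a handlebody $W$, meeting along a surface $\Sigma$. Filling turns $V$ into a handlebody $V(r)$ and $\Sigma$ into a Heegaard surface $\Sigma_r$ of $M(r)$. The distances of these splittings in the curve complex satisfy $d(\Sigma_r)\leq d(\Sigma)$.

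Gordon~\cite{gor} conjectured that purely cosmetic slopes occur only for trivial reasons. This would imply that a knot in a closed oriented 3-manifold is determined by its oriented exterior, provided the exterior is irreducible and not a solid torus. For knots in $S^3$ the second statement is the theorem of Gordon and Luecke~\cite{gl}, and a proof of the first has recently been announced~\cite{oai}. Lee~\cite{lee} proved the second in manifolds with finite fundamental group, and surveys the other known cases. Both are open in general. Without the condition on orientations both are false~\cite{bhw,ren}.

Johnson~\cite{joh} found tunnel-number one knots whose exteriors have splittings of arbitrarily high distance, and argued that this behavior is typical. Minsky, Moriah and Schleimer~\cite{mms} found such knots in every genus, and Campisi and Rathbun~\cite{cr} found them in every closed orientable 3-manifold. For a knot in $S^3$ the meridional filling has distance zero, so one filling can destroy all of the distance. Ma and Qiu~\cite{mq} and Zou~\cite{zou} studied the slopes that lower distance. When $d(\Sigma)\geq 3$ these lie in a ball in the Farey graph, but such a ball contains infinitely many slopes.

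We will prove that a large drop happens at most once, and use this to rule out cosmetic surgeries.

\begin{Thm}
\label{mainthm}
For every $g\geq 2$ there are constants $c$ and $N$ with the following property. Let $\Sigma$ be a genus-$g$ Heegaard surface of a compact oriented 3-manifold $M$ whose boundary is a torus.
\begin{enumerate}
\item With at most one exception, every slope $r$ satisfies $d(\Sigma_r)\geq d(\Sigma)-c$.
\item If $d(\Sigma)>N$ then $M$ has no purely cosmetic slopes.
\end{enumerate}
\end{Thm}

There is no hypothesis on the filled manifolds, on the homology of $M$, or on the intersection number of the slopes. The proof rests on three lemmas. Boldface denotes the set of curves in $\Sigma$ that bound disks in a given compression body or handlebody.

\begin{Lem}
\label{keylem}
For every $g\geq2$ and $R$ there is an $R'$ such that if $r\neq s$, $a\in\bV(r)$, $b\in\bV(s)$ and $d(a,b)\leq R$, then $d(a,\bV)\leq R'$.
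\end{Lem}

\begin{Lem}
\label{finitelem}
If $r$ and $s$ are purely cosmetic and $d(\Sigma)$ is sufficiently large in terms of $g$, then there is an orientation-preserving mapping class $\rho$ of $\Sigma$, of finite order, with $\rho(\bV(r))=\bV(s)$. Moreover, either $\rho(\bW)=\bW$ or $\rho$ is the square of an orientation-reversing mapping class.
\end{Lem}

\begin{Lem}
\label{paritylem}
If $r\neq s$ then no mapping class has the properties listed in Lemma~\ref{finitelem}.
\end{Lem}

An orientation-preserving homeomorphism between two knot exteriors in the same manifold either matches the meridians or exhibits a purely cosmetic pair. So Theorem~\ref{mainthm} gives the following.

\begin{Coro}
Let $K$ and $K'$ be knots in a closed oriented 3-manifold, and assume the exterior of $K$ has a genus-$g$ splitting of distance greater than $N$. Then every orientation-preserving homeomorphism between their exteriors extends to a homeomorphism of the manifold taking $K$ to $K'$.
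\end{Coro}

A closed manifold with a splitting of distance at least three is hyperbolic, by Hempel~\cite{hem} and geometrization. Together with the next theorem, this describes all the surgeries on the knots of~\cite{joh} and~\cite{mms}, whose exceptional slope must be the meridian.

\begin{Thm}[Scharlemann and Tomova~\cite{st}]
\label{stthm}
If a closed orientable 3-manifold has a genus-$g$ Heegaard surface of distance greater than $2g$, then every Heegaard surface of genus at most $g$ is isotopic to it.
\end{Thm}

\begin{Coro}
If the exterior of $K\subset S^3$ has a genus-$g$ splitting of distance greater than $2g+c$, then every non-trivial surgery on $K$ is hyperbolic, has Heegaard genus exactly $g$, and has a unique Heegaard surface of that genus.
\end{Coro}

The closest earlier result is due to Blair, Campisi, Johnson, Taylor and Tomova~\cite{bcjtt}. They rule out exceptional and cosmetic surgeries when a bridge surface for the knot has high distance. That hypothesis concerns a punctured surface and depends on a choice of meridian, while ours concerns only the exterior. Our argument does not give explicit values for $c$ and $N$, and it says nothing about exteriors whose splittings all have low distance.

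Section~\ref{defsect} fixes notation. The proof of Lemma~\ref{keylem} is prepared in Sections~\ref{scalesect}, \ref{loopsect} and~\ref{stripsect}. It is completed in Section~\ref{highsect} for $g\geq3$ and in Section~\ref{twosect} for $g=2$. Section~\ref{mainsect} contains the proofs of Lemmas~\ref{finitelem} and~\ref{paritylem} and of Theorem~\ref{mainthm}.

\section{Disk Sets and the Curve Complex}
\label{defsect}

Let $\Sigma$ be a closed orientable surface of genus $g\geq2$. A \textit{curve} is an essential simple closed curve in $\Sigma$.

\begin{Def}\textup{
The \textit{curve complex} $C(\Sigma)$ has a vertex for each isotopy class of curves, and an edge of length one for each pair of classes with disjoint representatives. Its path metric is $d$. The \textit{distance} of $(\Sigma,V,W)$ is $d(\Sigma)=d(\bV,\bW)$.
}\end{Def}

The following two theorems are needed only in Section~\ref{mainsect}.

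\begin{Thm}[Masur and Minsky~\cite{mm1,mm2}]
There are $\delta$ and $Q$, depending only on $g$, such that $C(\Sigma)$ is $\delta$-hyperbolic and the disk set of every handlebody is $Q$-quasi-convex.
\end{Thm}

\begin{Thm}[Bowditch~\cite{bow}]
\label{acylthm}
For every $\epsilon$ there are $\ell$ and $n$ such that for any two points of $C(\Sigma)$ at distance at least $\ell$, at most $n$ mapping classes move both points by at most $\epsilon$.
\end{Thm}

A \textit{disk system} for $V$ is a union $D$ of $g-1$ disjoint disks that cut $V$ into $T\times[0,1]$, where $T$ is a torus. We regard $T$ as the union of $\Sigma\setminus\partial D$ and two copies $v$, $\bar v$ of each disk. These copies are the \textit{vertices}. Cutting $V(r)$ along $D$ gives a solid torus with boundary $T$ and meridian $r$. If a curve in $\Sigma\setminus\partial D$ bounds a disk in $T$ that contains exactly one of $v$ and $\bar v$, then it can replace the corresponding curve of $\partial D$ to give another disk system.

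The \textit{length} $|z|$ of a curve $z$ transverse to $\partial D$ is the number of points in $z\cap\partial D$. A curve that runs along arcs of $\partial D$ is first pushed slightly off them. Let $F$ be the free group of rank $g-1$ with a generator for each disk of $D$. A path reads a word in $F$ as it crosses $\partial D$, and this defines a surjection $\pi_1(\Sigma)\to F$.

Give $\Sigma$ a hyperbolic metric, make $\partial D$ geodesic, and let $x$ be a simple closed geodesic.

\begin{Def}\textup{
An \textit{edge} of $x$ is one of the arcs into which $\partial D$ cuts it. A \textit{segment} of length $L$ is an arc made of $L$ consecutive edges. Two segments are \textit{parallel} if they have lifts to the universal cover that cross the same sequence of lifts of $\partial D$. The region between these lifts projects to a \textit{band}, and the arcs of the lifts of $\partial D$ that join them project to its \textit{rungs}. A \textit{type} is a parallel class of edges.
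}\end{Def}

Two facts will be used often. A segment closed up by an arc of $\partial D$ is never null-homotopic. Also, if $x$ meets a rung of a band between two of its own segments, then it stays in the band in both directions until the band ends.

\section{Long and Short Segments}
\label{scalesect}

From here through Section~\ref{twosect}, assume that Lemma~\ref{keylem} fails for some $g$ and $R$. Then there are slopes $r_i\neq s_i$ and curves $a_i\in\bV(r_i)$, $b_i\in\bV(s_i)$ with $d(a_i,b_i)\leq R$ and $d(a_i,\bV)\to\infty$. Choose a disk system $D_i$ that minimizes $|a_i|$. Represent $\partial D_i$, and the vertices of a shortest path from $a_i$ to $b_i$, by geodesics.

Fix a non-principal ultrafilter on the indices, and drop them from the notation. Thus every object and every number is a sequence, and every assertion is made for almost all $i$. \textit{Bounded} means bounded independently of $i$.

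\begin{Lem}
\label{scalelem}
Numbers can be divided into \textup{short} and \textup{long} ones so that $1$ is short, a sum of two short numbers is short, a number less than a short number is short, and $x=a$ has the following property:
\begin{itemize}
\item[$(*)$] $|x|$ is long, and every long segment of $x$ meets every short curve.
\end{itemize}
\end{Lem}

\begin{proof}
For $1\leq L\leq |a|/3$, let $Z(L)$ be the set of curves of length at most $10L$ that are disjoint from some segment of $a$ of length $L$. We claim there is a constant $c_0$ such that $d(z,z')\leq c_0$ whenever $z\in Z(L)$, $z'\in Z(L')$ and $L\leq L'\leq2L$.

Let $\sigma$ and $\sigma'$ be the segments missed by $z$ and $z'$. Let $z''$ be a shortest curve missing both. It meets each component of $\partial D\setminus(\sigma\cup\sigma')$ at most once, or surgery would shorten it, so $|z''|\leq5L$. There are $L+1$ arcs of $\partial D\setminus\sigma$ with ends on $\sigma$, so one of them meets $z\cup z''$ at most $15$ times. Closing it up along $\sigma$ gives a curve, a bicorn in the sense of~\cite{ps}, that meets each of $z$ and $z''$ at most $15$ times. This bounds $d(z,z'')$. The same argument bounds $d(z',z'')$ and proves the claim.

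Let $h(L)$ be the largest distance from $\partial D$ to a curve in some $Z(L')$ with $L'\leq L$. Then $h(1)$ is bounded, and doubling $L$ increases $h$ by at most $c_0$. The last value of $h$ is unbounded, because the last set $Z(L)$ contains a parallel copy of $a$. Call $L$ short if $L\leq|a|/3$ and $h(L)$ is bounded. Then short numbers are closed under addition and $|a|$ is long.

Finally, suppose a curve $z$ with $|z|\leq L_1$, where $L_1$ is short, misses a segment of length $L\leq|a|/3$. Then $z\in Z(L')$ for $L_1\leq L'\leq L$. So $h(L)\leq h(L_1)+c_0$ and $L$ is short.
\end{proof}

A maximum or minimum taken separately for each $i$ is again a number, so it is either short or long. For example, if a family of segments specified for each $i$ has no long member, then there is one short bound on the lengths of all its members.

Suppose $x$ satisfies $(*)$. Then the regions of $\Sigma\setminus(x\cup\partial D)$ are disks. By Euler characteristic, all but a bounded number are rectangles, and the others have a bounded number of sides. The arcs of $\partial D\setminus x$ and the rectangles between them therefore form a bounded number of maximal bands, which we call \textit{chains}. Each chain begins and ends on a non-rectangular region.

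\begin{Lem}
\label{sharelem}
The curve $b$ satisfies $(*)$. Every long oriented segment of $a$ or $b$ contains a long segment, beginning a short distance from its start, that is parallel to a segment of the other curve.
\end{Lem}

\begin{proof}
Let $x$ satisfy $(*)$ and let $x'$ be a disjoint geodesic. Then $|x'|$ is long, since $x'$ misses $x$. A cycle of short chains of $x$ would carry a short non-separating curve missing $x$. Hence the short chains form a forest.

A long segment of $x'$ runs through the chains without backtracking. After a bounded number of short runs it must therefore make a long run inside one chain, parallel to a segment of $x$. An isotopy preserving $\partial D$ takes this run to that segment, so the run meets every short curve. Thus $x'$ satisfies $(*)$. Apply this along the path from $a$ to $b$, and then along its reverse.
\end{proof}

\begin{Def}\textup{
A type is \textit{recurrent} if it occurs in every long segment of $a$. By Lemma~\ref{sharelem}, it is equivalent to use $b$.
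}\end{Def}

There are boundedly many types in $a$ and in $b$. There is a short $L_1$ such that every segment of $a$ or $b$ of length $L_1$ contains all the recurrent ones.

\begin{Lem}
\label{reclem}
A type that is not recurrent occurs at most once in any short segment of $a$ or $b$.
\end{Lem}

\begin{proof}
If a type occurs twice, let $J$ be a rung of the band between the two edges. Take a minimal segment of the given one that meets $J$ twice, and close it up along $J$. This is a short curve. Every long segment has a long interior part disjoint from the given short segment. By $(*)$ that part meets $J$, so the long segment contains an edge of the given type.
\end{proof}

In particular some long segment of $a$ has only recurrent edges. Also, a recurrent type occurs at least $|a|/L_1-1$ times in $a$, while any other type occurs at most $|a|/(kL_1)+1$ times for every constant $k$. So the number of non-recurrent edges of $a$ is \textit{negligible}: its ratio to the number of edges of any one recurrent type tends to zero.

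\begin{Lem}
\label{filllem}
Let $Y\subset\Sigma$ be a connected subcomplex that contains a long segment of $a$ or $b$ and meets $\partial D$ in a short number of components. Then the complement of a regular neighborhood of $Y$ is a union of disks.
\end{Lem}

\begin{proof}
The boundary components of the neighborhood are short and miss the segment, so they bound disks. The segment meets some component of $Y\cap\partial D$ twice. So $Y$ contains an essential loop and lies in none of these disks.
\end{proof}

Let $x$ be $a$ or $b$, and let $L$ be short. Call two points of $x\cap\partial D$ \textit{$L$-equivalent} if the segments of length $2L$ centered at them are parallel. Each class spans an arc of $\partial D$. Adjacent points are equivalent unless the arc between them is within $L$ of an end of its chain, so the number of classes is short.

Let $\Gamma_L$ be the graph whose vertices are these classes and whose edges are the parallel classes of segments of length $2L+1$. (This is a Rauzy graph.) It thickens to a union of arcs and bands in $\Sigma$ containing $x$. By Lemma~\ref{filllem}, the subgraph traversed by any long segment carries all of $\pi_1(\Sigma)$.

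\begin{Lem}
\label{perlem}
Let $p$ be short. No long segment of $a$ or $b$ is parallel to its own shift by $p$ edges. If $g\geq3$, no long segment reads a reduced word of period $p$ in $F$.
\end{Lem}

\begin{proof}
Suppose there is such a segment. Trim $p$ edges from each end, and consider the subgraph of $\Gamma_p$ traversed by what is left. In the first case a window of length $2p$ determines its extension in each direction, so every vertex has valence at most two. In the second case the window determines a position and a direction on the cycle labeled by the primitive period, so the subgraph maps to that cycle, preserving labels. Thus it carries a cyclic subgroup of $\pi_1(\Sigma)$ in the first case, and has cyclic image in $F$ in the second. Both are impossible.
\end{proof}

\begin{Lem}
\label{runglem}
For every short $P$ there is a short $L$ with the following property. If $J$ is a rung of a band of length at least $L$ between segments of $x\in\{a,b\}$, then a segment of $x$ of length $P$ meets $J$ at most once in each direction.
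\end{Lem}

\begin{proof}
Suppose $x$ meets $J$ twice in the same direction, $p\leq P$ edges apart. Following the longer half of the band gives a segment of length at least $L/2$ that is parallel to its shift by $p$. By Lemma~\ref{perlem}, the lengths of such segments have a short bound.
\end{proof}

Taking $P=10L_1$, we obtain a short $L_0$ such that any rung of a band of length at least $L_0$ is missed by an edge of each recurrent type. A rung of a long band is met at most twice by every short segment.

\section{Loops}
\label{loopsect}

Let $G$ consist of one edge of each recurrent type. A curve disjoint from $G\cup\partial D$ could be made disjoint from a long segment. So $G$ cuts $\Sigma\setminus\partial D$ into disks.

A \textit{loop} is an arc in $\Sigma\setminus\partial D$ that has both ends on one vertex and is not parallel into the boundary of that vertex. Closing it up across the vertex gives a simple closed curve in $T$. The next lemma is a form of Whitehead's cut vertex argument. The idea that such arcs single out a slope appears, for genus-two diagrams, in work of Berge~\cite{ber}.

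\begin{Lem}
\label{looplem}
Every loop disjoint from $G$ is essential in $T$. No edge of $G$ is a loop.
\end{Lem}

\begin{proof}
Let $l$ be a loop at $v$ disjoint from $G$. We may assume that it misses the recurrent edges of $a$ and meets each other edge at most once, so that $|l\cap a|$ is negligible.

Suppose $l$ is trivial in $T$. Surgering $\partial v$ along $l$ gives two curves. They bound disks in $T$ that differ by $v$, so one of them can replace $\partial v$ in a disk system. Both curves meet $G$, so each of the two arcs of $\partial v\setminus l$ contains an end of every edge of some recurrent type. Each curve avoids one of these arcs, and therefore meets $a$ fewer times than $\partial v$ does. This contradicts the choice of $D$.

An outermost piece cut off by $D$ from a disk bounded by $a$ in $V(r)$ shows that some edge of $a$ is a loop which is null-homotopic in the solid torus. By the first statement it has slope $r$. In the same way $b$ contains a loop of slope $s$. Both loops can be made disjoint from $G$.

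Now suppose an edge $e$ of $G$ is a loop. It is essential in $T$, and one of the two loops just found, say $l$, has a different slope. Since $e$ and $l$ are disjoint, they are based at the same vertex $v$ and their ends alternate. The union of $v$, $l$ and the band of all edges of $a$ parallel to $e$ has a once-punctured torus as a neighborhood. Its boundary $z$ bounds a disk in $T$ containing every vertex except $v$, so $z$ can replace $\partial v$. If $a$ has $n_e$ edges parallel to $e$, then
\[
|z\cap a|\leq|\partial v\cap a|-2n_e+2|l\cap a|<|\partial v\cap a|.
\]
This again contradicts the choice of $D$.
\end{proof}

Thus a segment with only recurrent edges reads a reduced word in $F$.

\section{Strips and Folds}
\label{stripsect}

Choose disks $\Delta_a\subset V(r)$ and $\Delta_b\subset V(s)$ bounded by $a$ and $b$, meeting $D$ only in arcs. These arcs are \textit{chords}. Since loops are rare, the disks contain long stretches without branching. These stretches play the role of the homoclinic leaves in~\cite{ks} and~\cite{bl}.

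\begin{Def}\textup{
A \textit{panel} is a piece of $\Delta_a$ or $\Delta_b$, cut along $D$, that has exactly two chords. An \textit{$r$-strip} is a sequence of consecutive panels of $\Delta_a$. Its two \textit{sides} are segments of $a$. It is \textit{clean} if all their edges are recurrent and each side is parallel to a segment of $b$. The boundary of each panel represents $mr$ in $H_1(T)$ for some $m\in\{0,\pm1\}$, called its \textit{weight}. We define $s$-strips in $\Delta_b$ in the same way.
}\end{Def}

\begin{Def}\textup{
A \textit{fold} is a strip whose two sides, oriented along the strip, are parallel. A fold in a given strip is \textit{maximal} if it cannot be extended there. A long clean strip is \textit{rich} if for every short $k$ it contains a short maximal fold of length at least $k$, whose distance from the start of the strip is short and at least $k$.
}\end{Def}

The sides of a clean strip may be \textit{drawn in} either $a$ or $b$, by replacing them with parallel segments. This does not change its folds, its weights, or the word that it reads in $F$.

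\begin{Lem}
\label{endlem}
In a clean strip, a panel adjacent to a maximal fold of length at least $L_0$ has non-zero weight.
\end{Lem}

\begin{proof}
Let $J$ be the rung at that end of the fold, and let $\alpha$ and $\alpha'$ be the sides of the panel. The arc $\alpha\cup J\cup\alpha'$, pushed off $J$, has both ends on one vertex. It is a loop, since otherwise the fold would extend. By the choice of $L_0$ it can be made disjoint from $G$. So it is essential in $T$ by Lemma~\ref{looplem}, and it is homologous to the boundary of the panel.
\end{proof}

\begin{Lem}
\label{foldlem}
Every long clean strip contains a long fold.
\end{Lem}

\begin{proof}
Suppose all its folds have length less than a short $L$, and trim $L$ panels from each end. Then the ends of each remaining chord are not $L$-equivalent. The chords joining two given classes are parallel in $D$ and span a quadrilateral, possibly degenerate. These quadrilaterals are disjoint. By planarity there are at most twice as many of them as there are classes, which is a short number.

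Call two panels alike if their sides run through the same edges of $\Gamma_L$ in corresponding directions. The boundaries of two such panels cobound an annulus in $T$, made of two rectangles in $\Sigma$ and two in $D$. With the panels, this annulus bounds a ball in the solid torus, and any panel of the strip inside the ball is alike to them. So each family of alike panels spans a box, and the boxes are disjoint away from $D$.

The boxes and quadrilaterals are fibered by intervals parallel to the chords. A regular neighborhood of their union is an $I$-bundle over a connected surface, meeting $\Sigma$ in its horizontal boundary $Y$. Each component of $Y$ contains a side of the strip, so Lemma~\ref{filllem} shows that $Y$ is connected and that $\Sigma\setminus Y$ consists of disks. Each vertical boundary annulus forms a sphere with two of these disks, and the sphere bounds a ball. Adding these balls exhibits the handlebody as an $I$-bundle over a closed surface, which is absurd.
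\end{proof}

\begin{Lem}
\label{richlem}
A long clean strip that begins at an end of a long maximal fold is rich. There is a rich $r$-strip and a rich $s$-strip.
\end{Lem}

\begin{proof}
Let $S$ be a long clean strip. Assume either that it begins at an end of a long maximal fold, with last rung $J$, or that its first chord cuts off a short segment $\kappa$ from the boundary of the disk.

Suppose a long fold begins a short distance along $S$, and let $J'$ be its second rung. The sides of $S$ up to $J'$, together with $J'$ and either $J$ or $\kappa$, form a closed path. It is not null-homotopic: in the first case the maximal fold would otherwise extend, and in the second the path is a segment closed up along $\partial D$. So its image contains a short curve. By Lemma~\ref{runglem} some long segment misses this image, contradicting $(*)$.

Hence all maximal folds at a short distance along $S$ are short. By Lemma~\ref{foldlem}, for each short $k$ there is a short bound on the length of a substrip that contains no fold of length $k$. Distinct maximal folds share no panel, so $S$ is rich.

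It remains to find a strip of the second kind. Consider the tree dual to the chords of $\Delta_a$, rooted at a leaf. Each leaf gives a loop in $a$. By Lemmas~\ref{reclem} and~\ref{looplem}, there is a constant $\beta$ such that a short segment contains at most $\beta$ loops.

Some branch of the tree has long boundary and at most $\beta$ leaves. This is clear if the whole branch below the root has at most $\beta$ leaves. If not, take a minimal branch with more than $\beta$ leaves. Some collection of at most $\beta+1$ consecutive sub-branches has more than $\beta$ leaves in all, so one of these sub-branches has long boundary.

Such a branch consists of a bounded number of strips, and a bounded number of other pieces with boundedly many edges. Choose a long strip in it that has only short strips below it, and read it from the lower end. By Lemmas~\ref{sharelem} and~\ref{reclem}, it becomes clean after we discard a short initial part and truncate it to a smaller long length. The same argument applies to $\Delta_b$.
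\end{proof}

We record two consequences.

\begin{Lem}
\label{sublem}
Let $S$ be a rich strip, drawn in $x\in\{a,b\}$.
\begin{enumerate}
\item $S$ contains a long maximal fold with a long strip on each side of it.
\item If $J$ is a rung of a long band between segments of $x$, then $S$ has a rich substrip whose sides miss $J$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), choose the maximal fold that maximizes the minimum of its length and its distances to the two ends of $S$. This minimum exceeds every short number. For (2), each side meets $J$ at most twice at a short distance from the start. Begin after these meetings and stop before the next one.
\end{proof}

\section{Genus Three or More}
\label{highsect}

A panel of non-zero weight in an $r$-strip must cross, in $T$, every panel of non-zero weight in an $s$-strip. We will see that this forces the strips to read a periodic word.

\begin{proof}[Proof of Lemma~\ref{keylem} for $g\geq3$]
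By Lemmas~\ref{richlem} and~\ref{sublem}, there is a rich $r$-strip $A$ that begins at an end of a long maximal fold. Let $J$ be the last rung of that fold, and number the panels of $A$ from $0$. By Lemma~\ref{endlem}, panel $0$ has non-zero weight, and so does panel $p$ for some short $p\geq1$. By Lemma~\ref{perlem}, choose a short $n>p$ so that no segment reads a reduced word of length $n-1$ and period $p$.

Draw a rich $s$-strip in $a$, with sides missing $J$. Choose in it a maximal fold of length greater than $L_0$ and $n+1$, with at least $n+1$ panels beyond each end. Let $w$ be the word that the fold reads, and let $J_1$ and $J_2$ be the end rungs of its band.

We claim that one of $J_1$, $J_2$ is missed by the sides of panels $0,\dots,n$ of $A$. First suppose a side meets $J_j$ while leaving the band, after $t\leq n+1$ edges. Tracing it back shows that an end of $J$ lies on a rung of the band. The sides of the band miss $J$, so all of $J$ lies in that rung. The two sides of $A$ therefore continue the long fold for $t$ edges, which forces $t=0$ and $J\subset J_j$.

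In that case each side of panel $0$ starts in $J_j$. It is recurrent, so it is parallel to an edge that misses $J_j$. It is therefore parallel to one of the two edges of the $s$-strip that leave the ends of $J_j$. But then the boundary of panel $0$ is homologous to a multiple of $s$, which is impossible.

So a side can meet $J_j$ only while entering the band. If this happens for both $j$, the word of $A$ contains overlapping copies of $w$ and $w^{-1}$. Their overlap is a non-empty reduced word equal to its own inverse. This is impossible too, and the claim follows.

Let $B$ be the $s$-strip that leads away from the fold at the rung that is missed, and truncate both $A$ and $B$ to panels $0,\dots,n$. For each strip, join the two sides by the initial rung to form a path. After a small push, these two paths are disjoint.

Pass to the cover of $\Sigma$ with deck group $F$. It is a tree of copies of $\Sigma\setminus\partial D$. A lift of $A$ or $B$ determines an embedded path of length $n$ in the tree, with one panel at each vertex. Suppose two such paths overlap in a subpath that contains panel $n$ of neither strip. Then
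\begin{equation}
\label{sumeq}
\sum m_Am_B=0,
\end{equation}
where $m_A$ and $m_B$ are the weights and the sum is over the vertices of the overlap.

To see this, form the boundary of each panel in $T$ from its sides and from arcs across $D$ joining their ends. For panel $0$, use the rung in place of the first such arc. At each vertex of the overlap, the two boundaries have intersection number $m_Am_B(r\cdot s)$. They cross only in the arcs across $D$. Each crossing is counted at two adjacent vertices of the overlap, with opposite signs. Since $r\cdot s\neq0$, this proves~\eqref{sumeq}.

Call a panel \textit{marked} if its weight is non-zero. Given a marked panel $i\leq n-1$ of either strip, lift the other strip so that its panel $0$ lies at the same vertex. By~\eqref{sumeq} the overlap is not a single vertex, so it runs either \textit{forward} or \textit{backward} from $i$. For $i=0$ it runs forward. Let $q$ be the least index of a backward panel in either strip, or $q=n-1$ if there is none.

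We show by induction on $k$ that if panel $i$ is marked and $i+k\leq q$, then the $k$ letters after it agree with the $k$ letters after panel $0$ of the other strip. For $i=0$, this says that the two strips begin with the same word $w_k$. Suppose the overlap has length less than $k$. By~\eqref{sumeq} it contains a second pair of marked panels, numbered $i+t$ and $t$, with $1\leq t<k$. By induction both are followed by $w_{k-t}$. So the overlap has length at least $k$ after all.

If panel $q$ were backward, then by~\eqref{sumeq} its overlap would contain a second marked pair, numbered $q-t$ and $t$. The $t$ letters after panel $q-t$ would then spell both $w_t$ and $w_t^{-1}$. Hence there is no backward panel and $q=n-1$. Taking $i=p$ shows that $w_{n-1}$ has period $p$, contrary to the choice of $n$.
\end{proof}

\section{Genus Two}
\label{twosect}

When $g=2$ the group $F$ is cyclic, so periodicity in $F$ is no contradiction. We read words in $\pi_1(V(s))$ instead, and apply the desubstitution familiar from the theory of Sturmian words~\cite[Chapter 2]{lot}.

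\begin{proof}[Proof of Lemma~\ref{keylem} for $g=2$]
Here $D$ is a single disk, and the sides of a clean strip always cross it in the same direction. Let $B$ be a long clean $s$-strip that begins at an end of a long maximal fold, with last rung $J$. Call the direction of $B$ positive, and read all segments in that direction. By Lemma~\ref{runglem} we can truncate $B$, keeping it long, so that its sides do not return to $J$.

By Lemma~\ref{sublem} there is a clean $r$-strip, drawn in $b$ and missing $J$, that consists of a long maximal fold followed in the positive direction by a long strip $A$. By Lemma~\ref{richlem}, $A$ is rich. Number the panels of $A$ and of $B$ from $0$.

Cap off panel $0$ of $B$ with the part of $D$ between its first chord and $J$. Pushed off $D$, the result is a meridian disk of the solid torus $V(s)\setminus D$. The second chord of this panel cuts $\partial D$ into arcs $\x$ and $\y$. Label each recurrent edge of $b$ that does not start in $J$ by the arc in which it ends. Such an edge misses the meridian disk. So the labels $\x,\y$ represent a basis of $\pi_1(V(s))$, and two edges have the same label exactly when their difference in $H_1(T)$ is a multiple of $s$. The proof of Lemma~\ref{perlem} shows that no long segment reads a word in $\x,\y$ with a short period.

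Let $\xi$ be the word read by either side of $B$, from panel $1$ on. Let $\omega$ and $\omega'$ be the words read by the sides of the $r$-strip. They agree up to the start of $A$, which we call the \textit{mark}. By Lemma~\ref{endlem} they differ at the next letter. We claim:
\begin{itemize}
\item[$(\dagger)$] Let $w$ be a proper prefix of $\xi$, and let $e$ be the letter that does not follow $w$ in $\xi$. Then one of $\x we$ and $\y we$ occurs in none of $\xi$, $\omega$, $\omega'$.
\end{itemize}
Lift the capped strip $B$ to the universal cover of $V(s)$. Adding half of a lift of $D$ at its far end gives a properly embedded disk, which separates. Suppose both words occur. Push the two segments that read them slightly off the sides of $B$, and lift them so that their first edges end on the lift of $D$ between panels $0$ and $1$. There they lie on opposite sides of the separating disk, and they never meet it. Yet they end on one lift of $D$ that is disjoint from it. This proves $(\dagger)$.

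Suppose $\xi$ begins with $\x$; the other case is symmetric. Taking $w$ empty, either $\x\y$ or $\y\y$ is missing from all three words. In the first case each word has the form $\y^i\x^j$ and so has a long periodic stretch. Hence $\y\y$ is missing. Form three \textit{derived} words as follows: delete the first letter if it is $\x$, append $\x$ if the last letter is $\y$, and replace each $\y\x$ by $\y$. This undoes the substitution
\[
\phi(\x)=\x,\qquad \phi(\y)=\y\x.
\]
An occurrence of $e'we$ in a derived word, where $e'$ and $e$ are letters, comes from an occurrence of $e'\x\phi(w)e$ in the original. So the derived words again satisfy $(\dagger)$. The letter before the mark is $\x$, so the mark survives. The derived words of $\omega$ and $\omega'$ still agree before it and differ just after it.

Now repeat the process. At each stage the two letters stand for blocks in the original alphabet. Let $\lambda$ be the sum of the lengths of these blocks. Each step increases $\lambda$ and at most doubles it. What a step deletes or appends at an end of a word is no longer than the increase in $\lambda$. So while $\lambda$ is short, the three words still stand for long parts of the original words on the same sides of the mark, apart from short appended tails. These have no long stretch of short period, so the process continues.

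A run of steps of the same kind makes one block contain a growing power of the other, which stays fixed. Such powers have a short bound on their length, so the run ends while $\lambda$ is short. Therefore, for any short $k$, there is a stage with $\lambda>k+2$ that is followed by steps of both kinds.

Just before a step with $\y\y$ missing, the word that continues from the mark with $\y$ continues with $\y\x$. Just before a step with $\x\x$ missing, the other word continues with $\x\y$. Both properties pass from derived words back to the originals. So at the stage chosen above, the two words continue with $\x\y$ and $\y\x$. Since
\[
\phi(\x\y u)=\x\y\cdot\x\phi(u),\qquad \phi(\y\x u)=\y\x\cdot\x\phi(u),
\]
undoing the steps shows that $\omega$ and $\omega'$ continue from the mark with $\x\y u$ and $\y\x u$, where $u$ has length $\lambda-2>k$.

Thus the two sides of each of the panels $2,\dots,k+1$ of $A$ have the same label. The boundary of such a panel is a multiple of both $r$ and $s$, so its weight is zero. As $k$ was an arbitrary short number and $A$ is rich, this contradicts Lemma~\ref{endlem}.
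\end{proof}

\section{The Main Theorem}
\label{mainsect}

We now leave the ultrafilter behind. Put $d=d(\Sigma)$, and let $\gamma:[0,d]\to C(\Sigma)$ be a shortest path from $\bV$ to $\bW$.

\begin{proof}[Proof of Theorem~\ref{mainthm}(1)]
Apply Lemma~\ref{keylem} with $R=4\delta+2Q$. Choose an integer $t>R'+R$ and put $c=t+2\delta+Q$. Suppose $d(\Sigma_r)<d-c$, so that in particular $d>c$.

Form a quadrilateral from $\gamma$, a shortest path $\gamma'$ from $\bV(r)$ to $\bW$, and geodesics joining their corresponding ends. The point $\gamma(t)$ is within $2\delta$ of one of the other three sides. Its distance from $\bW$ is $d-t>2\delta+Q$, so that side is not the one with ends in $\bW$. It is not $\gamma'$, since $\gamma'$ has length less than $d-t-2\delta$. The remaining side has both ends in $\bV(r)$, so $\gamma(t)$ is within $2\delta+Q$ of some $a\in\bV(r)$.

If a second slope $s$ also had $d(\Sigma_s)<d-c$, we would find $b\in\bV(s)$ with $d(a,b)\leq R$. But $d(a,\bV)\geq t-R>R'$, contradicting Lemma~\ref{keylem}.
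\end{proof}

The next proof is in the spirit of Namazi's theorem~\cite{nam} that a splitting of high distance has finite mapping class group.

\begin{proof}[Proof of Lemma~\ref{finitelem}]
Assume $d>2g+c$. One of $\Sigma_r$ and $\Sigma_s$ has distance at least $d-c$. By Theorem~\ref{stthm}, an orientation-preserving homeomorphism $M(r)\to M(s)$ can be isotoped to take $\Sigma_r$ to $\Sigma_s$. So both have distance at least $d-c$. Let $\psi$ be the restriction of the homeomorphism to $\Sigma$. There are two cases:
\begin{itemize}
\item[(i)] $\psi$ preserves orientation, $\psi(\bV(r))=\bV(s)$ and $\psi(\bW)=\bW$;
\item[(ii)] $\psi$ reverses orientation, $\psi(\bV(r))=\bW$ and $\psi(\bW)=\bV(s)$.
\end{itemize}
Put $\rho=\psi$ in case (i) and $\rho=\psi^2$ in case (ii). We need only show that $\rho$ has finite order.

Both $\gamma$ and $\psi\gamma$ join the quasi-convex sets $\bV(s)$ and $\bW$, and their lengths are within $c$ of the minimum. When $d$ is large, hyperbolicity puts their corresponding ends within a constant $c_1$ of each other. So $\rho^k$ moves the ends of $\gamma$ by at most $2kc_1$. If $d$ is large in terms of $k$, the middle third of $\rho^k\gamma$ lies within $2\delta$ of $\gamma$ and runs in the same direction. The constants below depend only on $g$, and not on $k$ or $\ell$, provided $d$ is large in terms of $k$ and $\ell$.

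In case (i), $\gamma$ and $\rho^k\gamma$ are both shortest paths to $\bW$, and they come within $2\delta$ of each other in their middle thirds. From there on they stay uniformly close. So $\rho^k$ moves $\gamma(d)$ and $\gamma(d-\ell)$ by at most a constant $\epsilon$.

In case (ii), $\psi$ takes each $\gamma(t)$ to within a constant $c_2$ of $\gamma(d-t)$. In particular it moves $m=\gamma(d/2)$ by at most $c_2$. It commutes with $\rho$, so it also moves $\rho^km$ by at most $c_2$. Now $\rho^km$ is within $2\delta$ of some $\gamma(t)$, and it follows that $|d-2t|\leq2c_2+4\delta$. So $\rho^k$ moves $m$, and therefore also $\gamma(d/2+\ell)$, by at most a constant $\epsilon$.

Take $\ell$ and $n$ from Theorem~\ref{acylthm} for this $\epsilon$, and then take $d$ large enough for all $k\leq n$. Two of $1,\rho,\dots,\rho^n$ must coincide.
\end{proof}

The obstruction to such a symmetry is homological. Compare Ren's discussion~\cite{ren} of why his construction gives no purely cosmetic surgeries on manifolds with one cusp.

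\begin{proof}[Proof of Lemma~\ref{paritylem}]
Suppose $\rho$ exists, and consider its action on the symplectic vector space $E=H_1(\Sigma;\mathbb{R})$. Recall that a real linear map of finite order has the same eigenvalues as its inverse transpose.

We first show that every eigenvalue of $\rho$ has even multiplicity. If $\rho$ preserves $\bW$, it preserves the Lagrangian spanned by the curves of $\bW$. The quotient by this Lagrangian is dual to it, so the characteristic polynomial is a square. If $\rho=\psi^2$ with $\psi$ reversing orientation, then $-\psi$ is conjugate to the inverse transpose of $\psi$. So the eigenvalues of $\psi$ come in pairs $\pm\zeta$, and the conclusion is the same.

Now let $\Lambda$ be the Lagrangian spanned by the curves of $\bV(r)$. It is generated by $\partial D$ and a curve of slope $r$, while $\rho\Lambda$ is generated by $\partial D$ and a curve of slope $s$. Hence $\Lambda\cap\rho\Lambda$ has codimension one in $\Lambda$. Let $U=\bigcap_k\rho^k\Lambda$, $E'=U^\perp/U$ and $\Lambda'=\Lambda/U$. Then $\Lambda'$ is a Lagrangian in $E'$, of some dimension $n\geq1$, and it contains no non-zero invariant subspace.

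The intersection of $\Lambda',\rho\Lambda',\dots,\rho^{n-1}\Lambda'$ has codimension at most $n-1$ in $\Lambda'$, so it contains a vector $u\neq0$. The vectors $u,\rho^{-1}u,\dots,\rho^{1-n}u$ lie in $\Lambda'$. They are independent, or they would span an invariant subspace. Thus the invariant subspace generated by $u$ contains $\Lambda'$. Its orthogonal complement is an invariant subspace of $\Lambda'$, and so is zero.

Therefore $u$ is a cyclic vector for $\rho$ on $E'$. Since $\rho$ has finite order, its eigenvalues on $E'$ are simple. Its eigenvalues on $U$ and on the dual space $E/U^\perp$ are the same. So each eigenvalue on $E'$ has odd multiplicity on $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(2)]
Choose $N$ so that Lemma~\ref{finitelem} applies whenever $d(\Sigma)>N$. A purely cosmetic pair would then give a mapping class that is ruled out by Lemma~\ref{paritylem}.
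\end{proof}

\end{document}
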